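\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\allowdisplaybreaks[4]

\begin{document}

\title[Sharp conditions for pseudo-differential operators]{Sharp conditions for the boundedness of pseudo-differential operators with symbols in $S^{n(\rho-1)/2}_{\rho,1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Consider the symbols in $S^{n(\rho-1)/2}_{\rho,1}$ for which one derivative in $x$ costs a factor $w(|\xi|)$, where $w$ is locally almost increasing. For all $n\geq1$, $0\leq\rho\leq1$ and $1\leq p\leq\infty$ we determine exactly when all the associated operators are bounded on $L^p$, with $H^1$-$L^1$ and $L^\infty$-$BMO$ boundedness at the endpoints. For $0<\rho<1$, the $L^\infty$-$BMO$ boundedness holds if and only if $\int_1^\infty w^2(t)t^{-3}\dd t$ and $\sup_{R>1}\int_R^{R^2}w(t)t^{-2}\dd t$ are finite. The first condition alone is the criterion when $\rho=0$ or $1$, and also for the $L^p$ boundedness when $2\leq p<\infty$. The main tools are a local $L^2$ estimate on small cubes and randomized test symbols.
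\end{abstract}

\maketitle

\section{Introduction and main results}

To a symbol $a(x,\xi)$ on $\R^n\times\R^n$ one associates the pseudo-differential operator
\begin{equation*}
T_af(x)=\int_{\R^n}e^{2\pi ix\cdot\xi}a(x,\xi)\widehat f(\xi)\dd\xi,\quad f\in\mathscr S(\R^n).
\end{equation*}
For $m\in\R$ and $0\leq\rho,\delta\leq1$, the H\"ormander class $S^m_{\rho,\delta}$ consists of the smooth symbols such that
\begin{equation*}
|\partial_\xi^\alpha\partial_x^\beta a(x,\xi)|\leq C_{\alpha,\beta}(1+|\xi|)^{m-\rho|\alpha|+\delta|\beta|}
\end{equation*}
for all multi-indices $\alpha,\beta$. In this paper the order is always
\begin{equation*}
m=n(\rho-1)/2.
\end{equation*}
We write $M$ for the Hardy-Littlewood maximal operator, $M_2f=(M|f|^2)^{1/2}$, and $M^\sharp f(x)=\sup_{Q\ni x}\inf_c|Q|^{-1}\int_Q|f-c|$. The side length of a cube $Q$ is $l(Q)$, and $\|f\|_{bmo}=\|f\|_{BMO}+\sup_{l(Q)\geq1}|Q|^{-1}\int_Q|f|$. As usual $H^p=L^p$ for $p>1$.

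The order $m$ is critical for the $L^\infty$-$BMO$ boundedness, which goes back to Fefferman \cite{F73} when $\delta<\rho$. See also \'Alvarez-Hounie \cite{AH90}. The stronger estimate $M^\sharp(T_af)\leq CM_2f$ of Chanillo-Torchinsky \cite{CT86} is now known for every $\delta<1$. See Wang \cite{W22,W25} and, for $\delta=\rho$, Park-Tomita \cite{PT}. When $\delta=1$, symbols of order less than $m$ give operators bounded on $L^2$ (Rodino \cite{R76}) and on $L^\infty$ (Kenig-Staubach \cite{KS07}). At order $m$ the $L^2$ boundedness fails, by examples of Ching \cite{C72} and Rodino \cite{R76}.

Guo-Zhu \cite{GZ} studied the gap between $\delta<1$ and $\delta=1$ by means of a growth function. Let us call a measurable function $w:[1,\infty)\to(0,\infty)$ \emph{admissible} if, for some $A\geq1$,
\begin{equation}\label{adm}
w(t_1)\leq Aw(t_2)\quad\text{whenever }1\leq t_1\leq t_2\leq2t_1.
\end{equation}
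We denote by $S_\rho(w)$ the class of those $a\in S^m_{\rho,1}$ which satisfy, for all $\alpha$,
\begin{equation}\label{class}
|\partial_\xi^\alpha\nabla_xa(x,\xi)|\leq C_\alpha w(|\xi|)(1+|\xi|)^{m-\rho|\alpha|},\quad|\xi|\geq1.
\end{equation}
The main theorem of \cite{GZ} gives the $L^\infty$-$BMO$ boundedness when $w$ is almost increasing and
\begin{equation}\label{GZ}
\int_1^\infty\left(\frac{w(t)}t\right)^u\frac{\mathrm dt}t<\infty
\end{equation}
for some $0<u<n/(n+2)$. It contains the case $w(t)=t/\log^6(1+t)$ of Ruan-Zhu \cite{RZ23}, and for $\rho<1$ it is the best result of this kind that we know of. Our first theorem replaces \eqref{GZ} by a necessary and sufficient condition.

\begin{theorem}\label{thm1}
Let $0\leq\rho\leq1$ and let $w$ be admissible. The following statements are equivalent.
\begin{enumerate}
\item[(i)] For every $a\in S_\rho(w)$, $\|T_af\|_{BMO}\leq C\|f\|_\infty$ for all $f\in\mathscr S(\R^n)$.
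\item[(ii)] For every $a\in S_\rho(w)$, $T_a$ extends to a bounded operator on $bmo(\R^n)$.
\item[(iii)] For every $a\in S_\rho(w)$, $M^\sharp(T_af)\leq CM_2f$ for all $f\in\mathscr S(\R^n)$.
\item[(iv)] The function $w$ satisfies
\begin{equation}\label{D2}
\int_1^\infty\left(\frac{w(t)}t\right)^2\frac{\mathrm dt}t<\infty
\end{equation}
and, in case $0<\rho<1$, also
\begin{equation}\label{D1}
\sup_{R>1}\int_R^{R^2}\frac{w(t)}t\,\frac{\mathrm dt}t<\infty.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{rmk}
For $w(t)=t/\log^\gamma(1+t)$, the theorem of \cite{GZ} requires $\gamma>1+2/n$ when $\rho<1$. The exact range is $\gamma\geq1$ if $0<\rho<1$, and $\gamma>1/2$ if $\rho\in\{0,1\}$. Likewise, \eqref{GZ} is a sufficient condition precisely for $u\leq1$ in the first case and for $u\leq2$ in the second. The borderline function $t/\log(1+t)$ does not satisfy \eqref{GZ} even with $u=1$.
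\end{rmk}

\begin{rmk}
The choice $w(t)=t$ shows that for every $\rho$ some symbol in $S^{n(\rho-1)/2}_{\rho,1}$ gives an operator which is unbounded from $L^\infty$ to $BMO$, as was expected in \cite{GZ}.
\end{rmk}

\begin{rmk}
Let us describe the proof. As in the $L^2$ argument of \cite{GZ}, we smooth the $j$-th dyadic piece of $a$ in $x$ at scale $2^{-j}$, leaving an error of relative size $\ve_j$, roughly $2^{-j}w(2^j)$. On a cube of side $2^{-k}$ the delicate indices are $k\leq j\leq k/\rho$. There the smoothed pieces are almost orthogonal, and by Lemma \ref{key} their mean squares are $O(\ve_j+2^{(k-j)n})$. Thus both the smoothed pieces and the errors lead to $\sum_{k\leq j\leq k/\rho}\ve_j$. For $0<\rho<1$ this sum cannot be avoided, because the errors can draw on essentially disjoint parts of $f$, at distances $2^{-j\rho}$ from the cube, and all produce the same oscillation on the cube.
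\end{rmk}

Condition \eqref{D1} plays no role for finite $p$.

\begin{theorem}\label{thm2}
Let $w$ be admissible. Suppose that $0\leq\rho<1$ and $2\leq p<\infty$, or that $\rho=1$ and $1\leq p<\infty$. Then $T_a$ is bounded from $H^p(\R^n)$ to $L^p(\R^n)$ for every $a\in S_\rho(w)$ if and only if \eqref{D2} holds.
\end{theorem}

\begin{rmk}
The sufficiency for $p=2$, and for $\rho=1$, is in \cite{GZ}. For $\rho=1$, square Dini conditions go back to Coifman-Meyer \cite{CM78}; see also Bourdaud \cite{B82}. For $\rho<1$ and $p>2$, \cite{GZ} assumes \eqref{GZ} with $u<n/(n+2)$. Taking $0<\rho<1$ and $1/2<\gamma<1$ above, we obtain an operator which is bounded on every $L^p$, $2\leq p<\infty$, but not from $L^\infty$ to $BMO$.
\end{rmk}

\begin{rmk}
In Theorem \ref{thm1}, and in Theorem \ref{thm2} for $p\geq2$, the proof of boundedness uses one derivative in $x$ and $\lfloor n/2\rfloor+1$ derivatives in $\xi$. See Nagase \cite{N86} for earlier results with this number of $\xi$-derivatives.
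\end{rmk}

In the remaining range the answer depends on the dimension.

\begin{theorem}\label{thm3}
Let $w$ be admissible, $0\leq\rho<1$, $1\leq p<2$ and $\tau=(1-\rho)(2/p-1)$. Then $T_a$ is bounded from $H^p(\R^n)$ to $L^p(\R^n)$ for every $a\in S_\rho(w)$ if and only if
\begin{equation}\label{P}
\begin{cases}
\sup_{t\geq1}t^{\tau-1}w(t)<\infty,&n=1,\\[2pt]
\sup_{t\geq1}t^{\tau-1}w(t)\sqrt{\log(1+t)}<\infty,&n=2,\\[2pt]
t^{n\tau/2-1}w(t)\in L^{p'}([1,\infty),\mathrm dt/t),&n\geq3,
\end{cases}
\end{equation}
where $1/p+1/p'=1$.
\end{theorem}

\begin{rmk}
The logarithm for $n=2$ has the same origin as the one in the optimal matching theorem of Ajtai-Koml\'os-Tusn\'ady \cite{AKT}. To prove that it is necessary we adapt the Lipschitz truncation argument given for that theorem by Ambrosio-Stra-Trevisan \cite{AST} and Bobkov-Ledoux \cite{BL}.
\end{rmk}

The letters $C$ and $c$ stand for positive constants whose values may change. They are allowed to depend on $n,\rho,p,w$ and on finitely many seminorms of $a$. We write $x\approx y$ if $cy\leq x\leq Cy$. The spectrum of a function is the support of its Fourier transform.

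\section{Preliminaries}\label{s2}

Let $B_r=\{x:|x|<r\}$. Fix a radial $\eta\in C_c^\infty(B_2)$ with $0\leq\eta\leq1$ and $\eta=1$ on $B_1$. Put $\varphi_0=\eta$, $\widetilde\varphi_0=\eta(\cdot/2)$ and, for $j\geq1$,
\begin{equation*}
\varphi_j(\xi)=\eta(2^{-j}\xi)-\eta(2^{1-j}\xi),\quad\widetilde\varphi_j(\xi)=\eta(2^{-j-1}\xi)-\eta(2^{2-j}\xi).
\end{equation*}
Then $\sum_{j\geq0}\varphi_j=1$ and $\widetilde\varphi_j\varphi_j=\varphi_j$. For $j\geq1$, $\widetilde\varphi_j$ equals $1$ when $2^{j-1}\leq|\xi|\leq2^{j+1}$ and vanishes near the origin. We write $f_j=\widetilde\varphi_j(D)f$. We shall use the Littlewood-Paley inequalities and the nontangential maximal estimate in the following form.

\begin{lemma}[see \cite{FS72,S93}]\label{LP}
If $1<p<\infty$ and $F_j$ are finitely many functions with spectra in $\{2^{j-2}\leq|\xi|\leq2^{j+2}\}$, then
\begin{equation*}
\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_p\leq C\|f\|_p,\quad\Big\|\sum_jF_j\Big\|_p\leq C\Big\|\Big(\sum_j|F_j|^2\Big)^{1/2}\Big\|_p.
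\end{equation*}
If $1\leq p<\infty$, then $f^*(x)=\sup_{j\geq0}\sup_{|y-x|\leq\sqrt n2^{-j}}|f_j(y)|$ satisfies $\|f^*\|_p\leq C\|f\|_{H^p}$.
\end{lemma}

Set
\begin{equation*}
r_j=2^{-j\rho},\quad N_j=2^jr_j\geq1,
\end{equation*}
so that $2^{jm}=N_j^{-n/2}$ and $r_j^{n/2}2^{jm}=2^{-jn/2}$. Set also $\ve_0=1$ and
\begin{equation*}
\ve_j=\min\{1,\widetilde\ve_j\},\quad\widetilde\ve_j=2^{-j-1}w(2^{j+1}),\quad j\geq1.
\end{equation*}
By \eqref{adm}, $w$ is bounded on $[1,4]$ and
\begin{equation}\label{comp}
c\,\widetilde\ve_j\leq w(t)/t\leq C\widetilde\ve_{j+1},\quad2^{j+1}\leq t\leq2^{j+2}.
\end{equation}
If one of the sequences $\ve_j$, $\widetilde\ve_j$ tends to zero, they agree for large $j$. Hence \eqref{D2} is equivalent to
\begin{equation}\label{d2}
\sum_j\ve_j^2<\infty.
\end{equation}
When this holds and $0<\rho<1$, \eqref{D1} is equivalent to
\begin{equation}\label{d1}
\sup_{k\in[0,\infty)}\ \sum_{k\leq j\leq k/\rho}\ve_j<\infty,
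\end{equation}
because an interval $[k,k/\rho]$ is covered by a bounded number of intervals $[s,2s]$, and conversely.

Let $L=\lfloor n/2\rfloor+1$, except in Section \ref{s5}, where $L=n+1$. The present section only uses that $L$ is an integer greater than $n/2$. Define
\begin{equation*}
\sigma_r(x)=r^{-n}(1+|x|/r)^{-2L},\quad G_rf=(\sigma_r*|f|^2)^{1/2}.
\end{equation*}
Then $G_rf\leq CM_2f$ and
\begin{gather}
G_rf(x)\leq(1+|x-y|/r)^LG_rf(y),\label{G1}\\
G_r(G_sf)\leq CG_rf\quad\text{if }s\leq r.\label{G2}
\end{gather}
The last bound comes from $\sigma_s*\sigma_r(x)\leq C\sigma_r(x)$. This is clear for $|x|\leq r$, and for $|x|>r$ it follows by splitting the convolution integral at $|y|=|x|/2$. Let $X$ be the weighted $L^2$ space with norm $G_1f(0)$. It contains $bmo$, and $\mathscr S$ is dense in it.

\begin{lemma}\label{local}
For $f\in X$ and $r>0$ we have
\begin{equation}\label{loc}
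\sum_{j\geq0,\ 2^jr\geq1}(G_rf_j)^2\leq C(G_rf)^2.
\end{equation}
Consequently the function
\begin{equation*}
\mathcal Gf(x)=\sup_{r>0}\Big(\sum_{j\geq0,\ 2^jr\geq1}G_rf_j(x)^2\Big)^{1/2}
\end{equation*}
satisfies $\mathcal Gf\leq CM_2f$ and $\mathcal Gf\leq C\|f\|_{bmo}$.
\end{lemma}

\begin{proof}
Let $I$ be a cube of side $r$ and let $2^jr\geq1$. For $|z|\geq r$ the kernel of $\widetilde\varphi_j(D)$ is bounded by $C(2^jr)^{-1}\sigma_r(z)$. Hence on $I$
\begin{equation*}
|\widetilde\varphi_j(D)(f\chi_{(3I)^c})|\leq C(2^jr)^{-1}G_rf.
\end{equation*}
Treating $f\chi_{3I}$ by the Plancherel theorem, we get
\begin{equation*}
\sum_{2^jr\geq1}\int_I|f_j|^2\leq C\int_{3I}|f|^2+C\int_I(G_rf)^2\leq C\int_I(G_rf)^2.
\end{equation*}
The weight $\sigma_r(x-\cdot)$ is comparable to a constant on $I$. Summing over a tiling of $\R^n$ and using \eqref{G2} gives \eqref{loc}, and therefore $\mathcal Gf\leq CM_2f$.

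If $r\geq1$, the John-Nirenberg inequality gives $G_rf\leq C\|f\|_{bmo}$. If $r<1$, only indices $j\geq1$ occur in \eqref{loc}, so we may subtract from $f$ its mean $\mu$ over $x+B_r$. The John-Nirenberg inequality then gives $G_r(f-\mu)(x)\leq C\|f\|_{BMO}$.
\end{proof}

For a symbol $b$ supported in $\{|\xi|\leq2^{j+1}\}$ put
\begin{equation*}
\|b\|_{(j)}=\max_{|\alpha|\leq L}\ 2^{-jm}r_j^{-|\alpha|}\sup_{x,\xi}|\partial_\xi^\alpha b(x,\xi)|.
\end{equation*}
The next estimate is essentially contained in the proof of \cite[Lemma 2.3]{GZ}.

\begin{lemma}\label{point}
For such a symbol and $f\in\mathscr S$, $|T_bf|\leq C\|b\|_{(j)}G_{r_j}f$.
\end{lemma}

\begin{proof}
For $F\in C_c^\infty$, the Cauchy-Schwarz inequality with the weight $\sigma_{r_j}$ and the Plancherel theorem give
\begin{equation}\label{CS}
\Big|\int F\widehat f\,\Big|=\Big|\int\widehat Ff\Big|\leq Cr_j^{n/2}G_{r_j}f(0)\sum_{|\alpha|\leq L}r_j^{-|\alpha|}\|\partial^\alpha F\|_2.
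\end{equation}
Apply this to $F=b(x,\cdot)$ and $f(x+\cdot)$. The sum is then at most $C2^{jm}2^{jn/2}\|b\|_{(j)}=Cr_j^{-n/2}\|b\|_{(j)}$.
\end{proof}

On average one can do better. The gain is measured by
\begin{equation}\label{d}
d(\ve)=\Big(\int_{|\zeta|\leq1}\frac{\mathrm d\zeta}{(1+|\zeta|/\ve)^2}\Big)^{1/2}\approx
\begin{cases}
\ve^{1/2},&n=1,\\
\ve\sqrt{\log(e/\ve)},&n=2,\\
\ve,&n\geq3,
\end{cases}
\end{equation}
where $0<\ve\leq1$. In all dimensions $d(\ve)^2\leq C\ve$. We fix an even function $\theta\in\mathscr S$ such that
\begin{equation*}
\theta\geq0,\quad\theta\geq1\text{ on }[-3,3]^n,\quad\widehat\theta\in C_c^\infty(B_{1/2}).
\end{equation*}

\begin{lemma}\label{key}
Let $b$ be supported in $\{|\xi|\leq2^{j+1}\}$, with $\|b\|_{(j)}\leq1$ and $\|\nabla_xb\|_{(j)}\leq2^j\ve$, where $0<\ve\leq1$. Suppose that each $b(\cdot,\xi)$ has spectrum in $B_{2^{j-1}}$. Then for $2^{-j}\leq r\leq r_j$, $x_0\in\R^n$ and $f\in\mathscr S$,
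\begin{equation*}
r^{-n/2}\Big\|\theta\Big(\frac{\cdot-x_0}r\Big)T_bf\Big\|_2\leq C\big(d(\ve)+(2^jr)^{-n/2}\big)G_{r_j}f(x_0).
\end{equation*}
\end{lemma}

\begin{proof}
By translation we may take $x_0=0$. Let $\psi\in C_c^\infty$ with $\|\psi\|_2=1$. Then $\int\psi\,\theta(\cdot/r)T_bf=\int F\widehat f$, where
\begin{equation*}
F(\xi)=\int\psi(x)\theta(x/r)b(x,\xi)e^{2\pi ix\cdot\xi}\dd x.
\end{equation*}
For $|\alpha|\leq L$, the function $2^{-jm}r_j^{-|\alpha|}\partial^\alpha F$ is a linear combination, with bounded coefficients, of the integrals
\begin{equation}\label{term}
\int\psi(x)\Theta(x)v(x,\xi)e^{2\pi ix\cdot\xi}\dd x
\end{equation}
with $\Theta(x)=(x/r_j)^\beta\theta(x/r)$, $v=2^{-jm}r_j^{-|\gamma|}\partial_\xi^\gamma b$ and $\beta+\gamma=\alpha$. Here $|v|\leq1$ and $|\nabla_xv|\leq\lambda:=2^j\ve$. Since $r\leq r_j$,
\begin{equation*}
|\Theta(x)|+|x||\nabla\Theta(x)|\leq C(1+|x|/r)^{-n}.
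\end{equation*}

Write $\Theta(x)v(x,\xi)=\Theta(x)v(0,\xi)+u_\xi(x)$. The contribution of the first term to \eqref{term} has $L^2(\mathrm d\xi)$ norm at most $\|\psi\Theta\|_2\leq C$. The function $u_\xi$ has spectrum in $\{|\zeta|\leq2^j\}$. As $|v(x,\xi)-v(0,\xi)|\leq\min\{2,\lambda|x|\}$, it satisfies
\begin{equation*}
\|u_\xi\|_2+\lambda^{-1}\|\nabla u_\xi\|_2\leq Cr^{n/2}.
\end{equation*}
Its contribution to \eqref{term} is $\int\widehat{u_\xi}(\zeta)\widehat\psi(-\xi-\zeta)\dd\zeta$. By the Cauchy-Schwarz inequality the squared modulus of this is at most
\begin{equation*}
Cr^n\int_{|\zeta|\leq2^j}\frac{|\widehat\psi(-\xi-\zeta)|^2}{(1+|\zeta|/\lambda)^2}\dd\zeta,
\end{equation*}
whose integral in $\xi$ equals $C(2^jr)^nd(\ve)^2$. Now \eqref{CS} yields
\begin{equation*}
\Big|\int F\widehat f\,\Big|\leq C2^{-jn/2}\big(1+(2^jr)^{n/2}d(\ve)\big)G_{r_j}f(0),
\end{equation*}
and it remains to take the supremum over $\psi$.
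\end{proof}

We apply these lemmas to a symbol $a\in S_\rho(w)$. Let $a_j(x,\xi)=a(x,\xi)\varphi_j(\xi)$. From $a\in S^m_{\rho,1}$, \eqref{adm} and \eqref{class} we have $\|a_j\|_{(j)}\leq C$ and $\|\nabla_xa_j\|_{(j)}\leq C2^j\ve_j$. Take $\Psi\in\mathscr S$ with integral $1$ and spectrum in $B_{1/4}$. Put $b_0=0$,
\begin{equation*}
b_j(x,\xi)=\int a_j(x-2^{-j}y,\xi)\Psi(y)\dd y\quad(j\geq1),
\end{equation*}
and $\widetilde a_j=a_j-b_j$. A fixed multiple of $b_j$ satisfies the hypotheses of Lemma \ref{key} with $\ve=\ve_j$, and $\|\widetilde a_j\|_{(j)}\leq C\ve_j$ by the mean value theorem. The operators with symbols $a_j,b_j,\widetilde a_j$ take the same value at $f$ and at $f_j$. Also, $\nabla T_{a_j}$ has symbol $\nabla_xa_j+2\pi i\xi a_j$. With the notation
\begin{equation*}
g_j=G_{r_j}f_j,
\end{equation*}
Lemma \ref{point} therefore gives
\begin{equation}\label{three}
|T_{b_j}f|\leq Cg_j,\quad|T_{\widetilde a_j}f|\leq C\ve_jg_j,\quad|\nabla T_{a_j}f|\leq C2^jg_j,
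\end{equation}
and Lemma \ref{key} gives, for $2^{-j}\leq r\leq r_j$,
\begin{equation}\label{gain}
r^{-n/2}\Big\|\theta\Big(\frac{\cdot-x_0}r\Big)T_{b_j}f\Big\|_2\leq C\big(d(\ve_j)+(2^jr)^{-n/2}\big)g_j(x_0).
\end{equation}
Moreover
\begin{equation}\label{spec}
T_{b_j}f\text{ has spectrum in }\{2^{j-2}\leq|\xi|\leq2^{j+2}\}.
\end{equation}
By Lemma \ref{point} and \eqref{G1}, each of these operators extends by continuity to $X$, with convergence both locally uniformly and in $\mathscr S'$. The statements \eqref{three}--\eqref{spec} then hold for all $f\in X$.

We close the section with the tools for the necessity parts. For $1\leq p<\infty$ we say that $(\mathrm B_p)$ holds if $T_a$ is bounded from $H^p$ to $L^p$ for every $a\in S_\rho(w)$. By $(\mathrm B_\infty)$ we mean statement (i) of Theorem \ref{thm1}. For $j\geq1$ let
\begin{equation*}
\Lambda_j=\{\nu\in\Z^n:2N_j+\tfrac12\leq|\nu|\leq4N_j-\tfrac12\},\quad\text{so that }\#\Lambda_j\approx N_j^n.
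\end{equation*}

\begin{lemma}\label{test}
Suppose that $(\mathrm B_p)$ holds for some $1\leq p\leq\infty$, and fix constants $C_\beta$. Consider all symbols
\begin{equation}\label{testsym}
a(x,\xi)=\sum_{j\in J}N_j^{-n/2}\sum_{\nu\in\Lambda_j}u_{j,\nu}(x)\widehat\theta(r_j\xi-\nu),
\end{equation}
where $J$ is a finite set of positive integers, $|u_{j,\nu}|\leq C_0$, and $|\partial^\beta u_{j,\nu}|\leq C_\beta\ve_j2^{j|\beta|}$ for $\beta\neq0$. The corresponding operator norms of $T_a$ are uniformly bounded.
\end{lemma}

\begin{proof}
The terms of \eqref{testsym} have disjoint $\xi$-supports. Those with index $j$ live in $2^{j+1}<|\xi|<2^{j+2}$, where $2^j\ve_j\leq A\min\{|\xi|,w(|\xi|)\}$. So these symbols form a bounded subset of $S_\rho(w)$, which is a Fr\'echet space under its natural seminorms. Up to constants, the operator norm is the supremum of $|\int\psi\,T_af|$ over Schwartz $f$ in the unit ball of the source space and $\psi\in C_c^\infty$ in the unit ball of $L^{p'}$ (of $H^1$ if $p=\infty$). Each map $a\mapsto\int\psi\,T_af$ is a continuous linear functional on $S_\rho(w)$, so the Banach-Steinhaus theorem applies.
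\end{proof}

In the following choice the oscillation in $x$ cancels that of $e^{2\pi ix\cdot\xi}$, as in Ching's example \cite{C72}. Let $Q_0=[-\frac12,\frac12]^n$. Fix a real $h\in C_c^\infty((-1,1)^n)$ with $\int h=0$ and $h=1$ on $Q_0$. Let $0<r\leq1$ and suppose that $2^jr\geq1$ for all $j\in J$. For any signs $s_j,\omega_{j,\nu}\in\{-1,1\}$, the functions
\begin{equation*}
u_{j,\nu}(x)=s_j\omega_{j,\nu}\ve_jh(x/r)e^{-2\pi i\nu\cdot x/r_j}
\end{equation*}
satisfy the hypotheses of Lemma \ref{test} with fixed constants. Put $\theta_j=r_j^{-n}\theta(\cdot/r_j)$ and
\begin{equation*}
P_j(y)=N_j^{-n/2}\sum_{\nu\in\Lambda_j}\omega_{j,\nu}e^{-2\pi i\nu\cdot y/r_j},\quad V_j=\theta_j*\big(r^{-n}h(\cdot/r)^2\big)\geq0.
\end{equation*}
The multiplier $\widehat\theta(r_j\xi-\nu)$ has kernel $\theta_j(z)e^{2\pi i\nu\cdot z/r_j}$. Hence
\begin{equation*}
T_af=h(\cdot/r)\sum_{j\in J}s_j\ve_j\,\theta_j*(P_jf),
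\end{equation*}
and so
\begin{equation}\label{U}
\int r^{-n}h(\cdot/r)T_af=\int fU,\quad U=\sum_{j\in J}s_j\ve_jP_jV_j.
\end{equation}
The Schwartz function $P_jV_j$ has spectrum in $\{2^{j+1}\leq|\xi|\leq2^{j+2}\}$. If $r=1$, then $V_j\geq c$ on $Q_0$. The function $P_j$ is $r_j\Z^n$-periodic, and $Q_0$ contains at least $(2r_j)^{-n}$ non-overlapping cubes of side $r_j$. Finally, by Khintchine's inequality we can choose the signs $\omega_{j,\nu}$ so that
\begin{equation}\label{flat}
\int_I|P_j|\geq c|I|\quad\text{for every cube $I$ of side $r_j$}.
\end{equation}

\begin{lemma}\label{nec2}
If $(\mathrm B_p)$ holds for some $1\leq p\leq\infty$, then \eqref{D2} holds.
\end{lemma}

\begin{proof}
Take $r=1$ and $P_j$ as in \eqref{flat}. Let $f$ be smooth and supported in $Q_0$, with $|f|\leq1$. If $p>1$, Lemma \ref{test} and \eqref{U} give $|\int fU|\leq C$. For $p=\infty$ this uses $\int h=0$. If $p=1$, the same bound follows from $\int fU=\int(f-\eta(D)f)U$. Indeed, $f-\eta(D)f$ has integral zero and is bounded by $C(1+|x|)^{-n-1}$, so its $H^1$ norm is at most $C$.

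Thus $\int_{Q_0}|U|\leq C$ for all $J$ and all signs $s_j$. Averaging over these signs and using the inequalities of Khintchine and Minkowski, we find
\begin{equation*}
C\geq\int_{Q_0}\Big(\sum_{j\in J}\ve_j^2|P_j|^2\Big)^{1/2}\geq\Big(\sum_{j\in J}\ve_j^2\|P_j\|_{L^1(Q_0)}^2\Big)^{1/2}\geq c\Big(\sum_{j\in J}\ve_j^2\Big)^{1/2}.
\end{equation*}
This proves \eqref{d2}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Each of (ii) and (iii) implies (i). In Steps 1--4 we assume (iv) and prove (ii) and (iii). In Step 5 we show that (i) implies (iv).

Let $f\in X$, let $Q$ be a cube of side $r$, and let $x_0\in Q$. Put $\Gamma=\mathcal Gf(x_0)$ and $\theta_Q=\theta((\cdot-x_0)/r)$, so that $\theta_Q\geq1$ on $Q$. Since $2^jr_j\geq1$, the definition of $\mathcal G$ and \eqref{G1} show that
\begin{equation}\label{gj}
g_j(x_0)\leq\Gamma,\quad\text{and}\quad\sup_Qg_j\leq Cg_j(x_0)\ \text{ if }r\leq16r_j.
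\end{equation}
Divide the nonnegative integers into the sets
\begin{gather*}
J_1=\{j:2^jr<16\},\\
J_2=\{j:2^jr\geq16,\ r\leq r_j\},\quad J_3=\{j:2^jr\geq16,\ r>r_j\}.
\end{gather*}
If $j\notin J_1$, then by \eqref{spec} the spectrum of $\theta_QT_{b_j}f$ lies in $\{2^{j-3}\leq|\xi|\leq2^{j+3}\}$. These shells have bounded overlap. Hence for finite $J\subset J_2\cup J_3$,
\begin{equation}\label{orth}
\frac1{|Q|}\int_Q\Big|\sum_{j\in J}T_{b_j}f\Big|^2\leq C\sum_{j\in J}r^{-n}\|\theta_QT_{b_j}f\|_2^2.
\end{equation}

\textbf{Step 1.} For $j\in J_1$ we have $r\leq16r_j$. By the gradient bound in \eqref{three} and by \eqref{gj}, for $x\in Q$,
\begin{equation}\label{e1}
\sum_{j\in J_1}|T_{a_j}f(x)-T_{a_j}f(x_0)|\leq C\Gamma\sum_{j\in J_1}2^jr\leq C\Gamma.
\end{equation}

\textbf{Step 2.} Turning to $J_2$, we claim that
\begin{equation}\label{claim}
\sum_{j\in J_2}\ve_jg_j(x_0)\leq C\Gamma.
\end{equation}
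The set $J_2$ is empty if $\rho=1$ or $r>1$, so let $r=2^{-k}$ with $k\geq0$. If $0<\rho<1$, then $J_2\subset[k,k/\rho]$, and \eqref{claim} follows from \eqref{d1} and \eqref{gj}. If $\rho=0$, then $r_j=1$ for all $j$, and so $\sum_jg_j(x_0)^2\leq\Gamma^2$. In this case \eqref{claim} follows from \eqref{d2} and the Cauchy-Schwarz inequality.

By \eqref{three}, \eqref{gj} and \eqref{claim}, we have $\sum_{j\in J_2}|T_{\widetilde a_j}f|\leq C\Gamma$ on $Q$. By \eqref{gain} and $d(\ve)^2\leq C\ve$,
\begin{equation*}
\sum_{j\in J_2}r^{-n}\|\theta_QT_{b_j}f\|_2^2\leq C\sum_{j\in J_2}\big(\ve_j+(2^jr)^{-n}\big)g_j(x_0)^2\leq C\Gamma^2,
\end{equation*}
where we used \eqref{gj} and \eqref{claim} again. Together with \eqref{orth}, this gives for all finite $J\subset J_2$
\begin{equation}\label{e2}
\frac1{|Q|}\int_Q\Big|\sum_{j\in J}T_{a_j}f\Big|^2\leq C\Gamma^2.
\end{equation}

\textbf{Step 3.} Let $J\subset J_3$ be finite. By \eqref{three} and \eqref{d2},
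\begin{equation*}
\Big|\sum_{j\in J}T_{\widetilde a_j}f\Big|^2\leq C\sum_{j\in J}g_j^2.
\end{equation*}
Since $r_j<r$, \eqref{G2} gives $r^{-n}\|\theta_Qg_j\|_2^2\leq CG_rg_j(x_0)^2\leq CG_rf_j(x_0)^2$. Using also \eqref{orth} and $|T_{b_j}f|\leq Cg_j$, we obtain
\begin{equation}\label{e3}
\frac1{|Q|}\int_Q\Big|\sum_{j\in J}T_{a_j}f\Big|^2\leq C\sum_{j\in J}G_rf_j(x_0)^2\leq C\Gamma^2.
\end{equation}

\textbf{Step 4.} If $r\geq16$, every $j\geq0$ belongs to $J_3$. So \eqref{loc} and the first inequality in \eqref{e3} show that $\sum_jT_{a_j}f$ converges in $L^2_{\mathrm{loc}}$ for each $f\in X$. The sum equals $T_af$ when $f\in\mathscr S$, and we take it as the definition of $T_a$ on $X$.

For an arbitrary cube $Q\ni x_0$, let $\lambda_Q=\sum_{j\in J_1}T_{a_j}f(x_0)$. From \eqref{e1}, \eqref{e2} and \eqref{e3} we get
\begin{equation*}
\frac1{|Q|}\int_Q|T_af-\lambda_Q|^2\leq C\,\mathcal Gf(x_0)^2.
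\end{equation*}
Thus $M^\sharp(T_af)\leq C\mathcal Gf$. Lemma \ref{local} now gives (iii) and $\|T_af\|_{BMO}\leq C\|f\|_{bmo}$. Since $\lambda_Q=0$ when $r\geq16$, the means of $|T_af|$ over cubes of side at least $1$ are also bounded by $C\|f\|_{bmo}$. This proves (ii).

\textbf{Step 5.} Assume (i). Lemma \ref{nec2} gives \eqref{D2}. It remains to prove \eqref{d1} when $0<\rho<1$, and we need only consider $k\geq1$.

In \eqref{U} take $r=2^{-k}$, $J=\Z\cap[k,k/\rho]$ and $P_j$ as in \eqref{flat}. Then $2^{-j}\leq r\leq r_j$ for $j\in J$. The function $r^{-n}h(\cdot/r)$ is a fixed multiple of an $H^1$ atom. So Lemma \ref{test} gives $|\int fU|\leq C\|f\|_\infty$ for $f\in\mathscr S$, that is, $\|U\|_1\leq C$, uniformly in $k$ and in the signs $s_j$. By Khintchine's inequality,
\begin{equation*}
\int\Big(\sum_{j\in J}\ve_j^2|P_j|^2V_j^2\Big)^{1/2}\leq C.
\end{equation*}
Let $I_j=[r_j,2r_j]^n$. If $y\in I_j$ and $x\in[-r,r]^n$, then $(y-x)/r_j\in[0,3]^n$. Hence $V_j\geq r_j^{-n}$ on $I_j$. Since $\rho>0$, each point lies in at most $1+1/\rho$ of the cubes $I_j$. Therefore, by \eqref{flat},
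\begin{equation*}
\sum_{j\in J}\ve_j\leq C\int\sum_{j\in J}\ve_j|P_j|V_j\chi_{I_j}\leq C\int\Big(\sum_{j\in J}\ve_j^2|P_j|^2V_j^2\Big)^{1/2}\leq C.
\end{equation*}
This is \eqref{d1}, and Theorem \ref{thm1} is proved. \qed

\section{Proof of Theorem \ref{thm2}}

The necessity is Lemma \ref{nec2}. Conversely, assume \eqref{D2} and let $2\leq p<\infty$. The exponent $q=(p/2)'$ lies in $(1,\infty]$. For $v\geq0$ with $\|v\|_q=1$, Lemma \ref{LP} and the maximal theorem give
\begin{equation*}
\int\sum_jg_j^2\,v=\sum_j\int|f_j|^2(\sigma_{r_j}*v)\leq C\int\sum_j|f_j|^2Mv\leq C\|f\|_p^2.
\end{equation*}
Thus $g=(\sum_jg_j^2)^{1/2}$ satisfies $\|g\|_p\leq C\|f\|_p$.

By \eqref{three} and \eqref{d2} we have $\sum_j|T_{\widetilde a_j}f|\leq Cg$. By \eqref{three}, \eqref{spec} and Lemma \ref{LP}, the partial sums of $\sum_jT_{b_j}f$ have $L^p$ norm at most $C\|g\|_p$. For $f\in\mathscr S$ the series $\sum_jT_{a_j}f$ converges uniformly to $T_af$, and Fatou's lemma yields $\|T_af\|_p\leq C\|f\|_p$.

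If $\rho=1$, the kernel of $T_a$ satisfies the standard Calder\'on-Zygmund estimates (see \cite[Ch. VII, \S1]{S93}). The $L^2$ boundedness then implies the $H^p$-$L^p$ boundedness for $1\leq p<2$. \qed

\section{Proof of Theorem \ref{thm3}}\label{s5}

In this section $0\leq\rho<1$, $1\leq p<2$ and $L=n+1$. Put $\kappa=n(1/p-1/2)\in(0,n/2]$, so that $N_j^\kappa=2^{jn\tau/2}$. We need two more lemmas. The first is a localized form of Jawerth's embedding \cite{J77}.

\begin{lemma}\label{emb}
We have $\sum_jN_j^{-\kappa p}\|g_j\|_p^p\leq C\|f\|_{H^p}^p$.
\end{lemma}

\begin{proof}
Let $\mathcal R_j$ be the family of dyadic cubes of side $2^{-\lfloor j\rho\rfloor}\in[r_j,2r_j)$. If $x_R$ denotes the center of $R$, then
\begin{equation*}
g_j(x)^2\leq C\sum_{R\in\mathcal R_j}\sigma_{r_j}(x-x_R)\int_R|f_j|^2.
\end{equation*}
Raise this to the power $p/2<1$ and integrate. As $Lp>n$, we have $\int\sigma_{r_j}^{p/2}=Cr_j^{\kappa p}$, and hence
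\begin{equation}\label{emb1}
N_j^{-\kappa p}\|g_j\|_p^p\leq C2^{-j\kappa p}\sum_{R\in\mathcal R_j}\Big(\int_R|f_j|^2\Big)^{p/2}.
\end{equation}

For $i\in\Z$ let $\mathcal I_i$ be the family of maximal dyadic cubes in the set $\Omega_i=\{f^*>2^i\}$, which has finite measure by Lemma \ref{LP}. If $2^i<|f_j(y)|\leq2^{i+1}$, the dyadic cube of side $2^{-j}$ containing $y$ lies in $\Omega_i$. It follows that
\begin{equation*}
\int_R|f_j|^2\leq\sum_i4^{i+1}\sum_{I\in\mathcal I_i,\ 2^jl(I)\geq1}|I\cap R|.
\end{equation*}
Since dyadic cubes are nested or disjoint,
\begin{equation*}
\sum_{R\in\mathcal R_j}|I\cap R|^{p/2}\leq|I|\min\{l(I),r_j\}^{-\kappa p}.
\end{equation*}
Using $p/2<1$ again, we see that the sum of \eqref{emb1} over $j$ is at most
\begin{equation*}
C\sum_i2^{ip}\sum_{I\in\mathcal I_i}|I|\sum_{j\geq0,\ 2^jl(I)\geq1}\big((2^jl(I))^{-\kappa p}+N_j^{-\kappa p}\big).
\end{equation*}
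The inner sum is bounded because $\rho<1$. What remains is at most $C\sum_i2^{ip}|\Omega_i|\leq C\|f^*\|_p^p\leq C\|f\|_{H^p}^p$.
\end{proof}

The second lemma shows that the gain $d(\ve)$ is attained. Let $\T^n=\R^n/\Z^n$ and $e_\nu(x)=e^{2\pi i\nu\cdot x}$.

\begin{lemma}\label{AKT}
Let $N\geq1$, $0<\ve\leq1$ and $\Lambda\subset\Z^n\cap B_{4N}$. There are trigonometric polynomials $u_\nu$, $\nu\in\Lambda$, such that $|u_\nu|\leq C_0$, $|\partial^\beta u_\nu|\leq C_\beta\ve N^{|\beta|}$ for $\beta\neq0$, and
\begin{equation*}
\Big\|\sum_{\nu\in\Lambda}u_\nu e_\nu\Big\|_{L^1(\T^n)}\geq c\,d(\ve)\,\#\Lambda.
\end{equation*}
The constants do not depend on $N$, $\ve$ or $\Lambda$.
\end{lemma}

\begin{proof}
Put $\lambda=\ve N$. Partition $\T^n$ into cubes $q$ of side $1/\lceil12N\rceil$, and let $H=\sum_q\omega_q\chi_q$ with independent random signs $\omega_q$. Let $S$ be the self-adjoint multiplier on $\T^n$ with symbol $\eta(k/N)$. Its kernel is the periodization of $N^n\widehat\eta(N\cdot)$, so $\|\partial^\beta Sv\|_\infty\leq C_\beta N^{|\beta|}\|v\|_\infty$. For Lipschitz functions on $\T^n$ write
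\begin{equation*}
[v,z]=\int_{\T^n}\big(v\overline z+\lambda^{-2}\nabla v\cdot\nabla\overline z\big).
\end{equation*}
Fix $\nu\in\Lambda$ and let $z$ be the trigonometric polynomial which solves $(1-\lambda^{-2}\Delta)z=S(He_{-\nu})$. Then, for every Lipschitz $v$,
\begin{equation}\label{weak}
[v,z]=\int_{\T^n}H\,(Sv)\,e_\nu.
\end{equation}

We first estimate the moments of $Z=(|z|^2+\lambda^{-2}|\nabla z|^2)^{1/2}$. Put
\begin{equation*}
\mu_k=1+4\pi^2|k|^2/\lambda^2,\quad D^2=|q|\sum_{k\in\Z^n}\eta(k/N)^2\mu_k^{-1}.
\end{equation*}
Rounding each coordinate of $\zeta\in B_N$ towards zero, we see that
\begin{equation*}
D^2\geq cN^{-n}\int_{B_N}(1+|\zeta|/\lambda)^{-2}\dd\zeta=c\,d(\ve)^2.
\end{equation*}
For $|k|\leq2N$ we have $|k+\nu|\,l(q)\leq1/2$, and so
\begin{equation*}
\E|\widehat H(k+\nu)|^2=\sum_q\Big|\int_qe_{k+\nu}\Big|^2\geq c|q|.
\end{equation*}
Consequently
\begin{equation}\label{m2}
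\E[z,z]=\sum_k\eta(k/N)^2\mu_k^{-1}\E|\widehat H(k+\nu)|^2\geq cD^2.
\end{equation}
On the other hand, $z(x)=\sum_q\omega_q\int_qK(x-y)e_{-\nu}(y)\dd y$ with $K=\sum_k\eta(k/N)\mu_k^{-1}e_k$. The Cauchy-Schwarz inequality on each $q$ gives $\E Z(x)^2\leq|q|[K,K]=D^2$. By Khintchine's inequality,
\begin{equation}\label{m4}
\E Z(x)^4\leq CD^4\quad\text{for all }x.
\end{equation}

Next we truncate $z$. We use the standard inequality (see \cite{H96})
\begin{equation*}
|z(x)-z(y)|\leq C|x-y|\big(M|\nabla z|(x)+M|\nabla z|(y)\big),
\end{equation*}
where $z$ is viewed as a periodic function on $\R^n$. Let $t>0$. On the set $E=\{x\in\T^n:MZ(x)\leq t\}$, the function $z$ is bounded by $t$ and is $C\lambda t$-Lipschitz. Extend its real and imaginary parts to $\T^n$ with the same Lipschitz constant, and cut them off at the levels $\pm t$. This gives a function $v$ such that
\begin{equation*}
v=z\text{ on }E,\quad|v|+\lambda^{-1}|\nabla v|\leq Ct\text{ a.e.}
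\end{equation*}
(If $E$ is empty, take $v=0$.) As $\nabla v=\nabla z$ almost everywhere on $E$, the maximal theorem on $L^4(\T^n)$ gives
\begin{equation*}
|[z-v,z]|\leq C\int_{\T^n\setminus E}(Z+t)Z\leq Ct^{-2}\int_{\T^n}(MZ)^4\leq Ct^{-2}\int_{\T^n}Z^4.
\end{equation*}
By \eqref{m2} and \eqref{m4}, $\E\operatorname{Re}[v,z]\geq cD^2-Ct^{-2}D^4$. Choosing for $t$ a sufficiently large fixed multiple of $D$, we get $\E\operatorname{Re}[v,z]\geq cDt$.

Now set $u_\nu=Sv/t$. Then $|u_\nu|\leq C_0$, and $|\partial^\beta u_\nu|\leq C_\beta\lambda N^{|\beta|-1}$ for $\beta\neq0$, as required. Summing \eqref{weak} over $\nu$, with the same $H$ for all $\nu$, we obtain
\begin{equation*}
\E\operatorname{Re}\int_{\T^n}H\sum_{\nu\in\Lambda}u_\nu e_\nu\geq cD\,\#\Lambda\geq c\,d(\ve)\,\#\Lambda.
\end{equation*}
Since $|H|=1$, some choice of the signs gives the lemma.
\end{proof}

We shall prove that $(\mathrm B_p)$ is equivalent to the pair of conditions
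\begin{gather}
(\ve_jN_j^\kappa)_{j\geq0}\in\ell^{p'},\label{c1}\\
\sup_jd(\ve_j)N_j^\kappa<\infty.\label{c2}
\end{gather}

\textbf{Step 1.} We first check, using \eqref{d}, that this pair is equivalent to \eqref{P}. If $n\geq3$, \eqref{c1} implies \eqref{c2}. If $n=1$, \eqref{c2} says that $\ve_j\leq C2^{-j\tau}$, and this implies \eqref{c1} because $\tau>0$. If $n=2$, \eqref{c2} says that $\ve_j\sqrt{\log(e/\ve_j)}\leq C2^{-j\tau}$. This forces $\log(e/\ve_j)\geq cj$, and hence
\begin{equation*}
\ve_j\leq C2^{-j\tau}j^{-1/2},\quad j\geq1.
\end{equation*}
Conversely, the last bound implies \eqref{c2} because $d$ is increasing, and it implies \eqref{c1} because $p'>2$. In all three cases $\ve_j\to0$, and \eqref{comp} shows that the condition obtained is equivalent to \eqref{P}.

\textbf{Step 2.} Assume \eqref{c1} and \eqref{c2}, and let $f\in\mathscr S\cap H^p$. By \eqref{three}, H\"older's inequality and Lemma \ref{emb},
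\begin{equation*}
\sum_j\|T_{\widetilde a_j}f\|_p\leq C\sum_j(\ve_jN_j^\kappa)\,N_j^{-\kappa}\|g_j\|_p\leq C\|f\|_{H^p}.
\end{equation*}
Since $\kappa\leq n/2$, \eqref{c2} gives $d(\ve_j)+N_j^{-n/2}\leq CN_j^{-\kappa}$. So \eqref{gain} with $r=r_j$ and H\"older's inequality yield
\begin{equation*}
r_j^{-n}\int_{|x-x_0|<r_j}|T_{b_j}f(x)|^p\dd x\leq CN_j^{-\kappa p}g_j(x_0)^p.
\end{equation*}
Integrating in $x_0$, we get $\|T_{b_j}f\|_p\leq CN_j^{-\kappa}\|g_j\|_p$. Hence, for finite sums,
\begin{equation*}
\Big\|\sum_jT_{b_j}f\Big\|_p^p\leq C\sum_j\|T_{b_j}f\|_p^p\leq C\|f\|_{H^p}^p.
\end{equation*}
The first inequality is trivial for $p=1$ and follows from \eqref{spec} and Lemma \ref{LP} for $1<p<2$. The second is Lemma \ref{emb}. Fatou's lemma now gives $(\mathrm B_p)$.

\textbf{Step 3.} Assume $(\mathrm B_p)$. To prove \eqref{c1}, take $r=1$ and all $\omega_{j,\nu}=1$ in \eqref{U}. Then $|P_j|\geq cN_j^{n/2}$ within distance $2^{-j}/100$ of $r_j\Z^n$, and so
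\begin{equation*}
\|P_jV_j\|_{p'}\geq c\|P_j\|_{L^{p'}(Q_0)}\geq cN_j^{n/2-n/p'}=cN_j^\kappa.
\end{equation*}
If $p>1$, Lemma \ref{test} gives $\|U\|_{p'}\leq C$ for all $J$ and all signs $s_j$. Since $p'\geq2$, averaging over the signs gives
\begin{equation*}
C\geq\int\Big(\sum_{j\in J}\ve_j^2|P_jV_j|^2\Big)^{p'/2}\geq\sum_{j\in J}\ve_j^{p'}\|P_jV_j\|_{p'}^{p'}\geq c\sum_{j\in J}(\ve_jN_j^\kappa)^{p'}.
\end{equation*}
If $p=1$, take $J=\{j\}$. As $\widetilde\varphi_{j+1}=1$ on the spectrum of $U$, Lemma \ref{test} gives, for $f\in\mathscr S$,
\begin{equation*}
\Big|\int fU\Big|=\Big|\int f_{j+1}U\Big|\leq C\|f_{j+1}\|_{H^1}\leq C\|f\|_1.
\end{equation*}
Thus $\ve_jN_j^\kappa\leq C\|U\|_\infty\leq C$. In both cases \eqref{c1} holds.

\textbf{Step 4.} It remains to derive \eqref{c2} from $(\mathrm B_p)$. Fix $j\geq1$ and apply Lemma \ref{AKT} with $N=N_j$, $\ve=\ve_j$ and $\Lambda=\Lambda_j$. The functions $u_{j,\nu}(x)=u_\nu(x/r_j)$ satisfy the hypotheses of Lemma \ref{test}. Let $a$ be the symbol \eqref{testsym} with $J=\{j\}$, and let $\widehat f=\widetilde\varphi_{j+1}$. By scaling, $\|f\|_{H^p}\leq C2^{jn/p'}$. On the other hand,
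\begin{equation*}
T_af(r_jx)=N_j^{-n/2}r_j^{-n}\theta(x)\sum_{\nu\in\Lambda_j}u_\nu(x)e_\nu(x).
\end{equation*}
Since $\theta\geq1$ on $Q_0$, we conclude that
\begin{equation*}
cN_j^{n/2}r_j^{-n/p'}d(\ve_j)\leq\|T_af\|_p\leq C2^{jn/p'}.
\end{equation*}
This is \eqref{c2}, and Theorem \ref{thm3} is proved. \qed

\end{document}
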